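\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rank}
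\title[Contact Fano manifolds with poles]
{Lie algebroids and the homogeneity of contact Fano manifolds with poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We extend the homogeneity theorem for contact Fano manifolds to contact
structures with poles of arbitrary order, that is, to generically
nondegenerate Jacobi brackets on an ample line bundle. The line bundle
is very ample, and the complement of the polar divisor is a
projectivized coadjoint orbit. Besides the adjoint varieties, exactly
two classes occur: projective spaces attached to Frobenius Lie
algebras, and projective bundles over $\PP^m$ attached to graded
nilpotent Lie algebras of index one. The proof puts a Lie algebroid on
the base of a Mori contraction, and uses its isotropy algebras to find
horizontal lines which make the contraction equidimensional.
Consequences include the classification of logarithmic contact Fano
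pairs, and of the conical coadjoint orbits, for arbitrary linear
algebraic groups, whose projectivized closures have smooth
normalization.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a connected complex projective manifold of dimension $2n+1$,
and let $L$ be a line bundle on it. A contact form $\theta:TY\to L$
attaches to each local section $s$ of $L$ a unique vector field $v_s$
which preserves $\ker\theta$ and satisfies $\theta(v_s)=s$. The formula
$\{s,t\}=\theta([v_s,v_t])$ makes $L$ a sheaf of Lie algebras, with
\begin{equation}\label{eq:leibniz}
\{s,gt\}=g\{s,t\}+v_s(g)\,t\qquad(g\in\OO_Y).
\end{equation}
Following Kirillov \cite{Kirillov}, one can keep the bracket and let it
degenerate. A \emph{Jacobi bracket} is a $\CC$-bilinear Lie bracket on
the sheaf $L$ which satisfies \eqref{eq:leibniz} for some regular
vector fields $v_s$. Its Pfaffian, recalled in
Subsection~\ref{sec:basic}, is a section of
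$K_Y^{-1}\otimes L^{-n-1}$. If this section is not identically zero,
we call the bracket a \emph{contact structure with poles}. The zero
divisor $\Delta$ of the Pfaffian is the \emph{polar divisor}, so that
\begin{equation}\label{eq:canonical}
-K_Y=(n+1)L+\Delta .
\end{equation}
On $Y\setminus\Delta$ the bracket comes from a contact form $\theta$,
and $\Delta$ is the divisor of poles of $\theta\wedge(d\theta)^n$.
In other words, $\theta$ is allowed to be rational, provided that the
fields $v_s$ stay regular. Contact Fano manifolds are the case where
$L$ is ample and $\Delta=0$. We prove the following, with no
assumption on the multiplicities or singularities of $\Delta$.

\begin{theorem}\label{thm:main}
Let $Y$ be a complex projective manifold with a contact structure with
poles on an ample line bundle $L$. Then $L$ is very ample, and
$\Aut(Y,L,\{\,,\})^0$ acts transitively on $Y\setminus\Delta$. Under
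the embedding $Y\subset\PP(\fg^*)$, where $\fg=H^0(Y,L)$, the
punctured cone over $Y\setminus\Delta$ is a coadjoint orbit.
\end{theorem}

Here $\Aut(Y,L,\{\,,\})$ is the group of automorphisms of the pair
$(Y,L)$ which preserve the bracket. Coadjoint orbits are taken under
the simply connected complex Lie group with Lie algebra $\fg$.

Theorem~\ref{thm:main} follows from a complete classification. The
\emph{index} of a Lie algebra $\ff$ is the least corank of the forms
$\xi([\cdot,\cdot])$, for $\xi\in\ff^*$. Lie algebras of index zero
are called \emph{Frobenius}. For $m\ge1$ and a finite-dimensional
graded Lie algebra $\fn=\bigoplus_{j\ge1}\fn_j$, put
\begin{equation}\label{eq:model}
A(m,\fn)=\OO_{\PP^m}(1)^{\oplus(m+1)}\oplus
\bigoplus_{j\ge1}\fn_j\otimes\OO_{\PP^m}(j),\qquad
Y(m,\fn)=\PP\bigl(A(m,\fn)^*\bigr).
\end{equation}
The line bundle $\OO(1)$ on $Y(m,\fn)$ has a natural Jacobi bracket,
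described in Subsection~\ref{sec:models}.

\begin{theorem}\label{thm:list}
Under the hypotheses of Theorem~\ref{thm:main}, the triple
$(Y,L,\{\,,\})$ belongs to exactly one of the following classes.
\begin{enumerate}
\item $Y$ is the adjoint variety of a simple Lie algebra, with its
canonical contact structure, and $\Delta=0$.
\item $(Y,L)=(\PP(\ff^*),\OO(1))$, where $\ff$ is a Frobenius Lie
algebra of dimension $2n+2$, and the bracket is the Lie--Poisson
bracket. The divisor $\Delta$ has degree $n+1$.
\item $(Y,L)=(Y(m,\fn),\OO(1))$, where $1\le m\le n$ and $\fn$ has
index one and dimension $2(n-m)+1$. The divisor $\Delta$ is $n-m+1$
times a projective subbundle.
\end{enumerate}
Conversely, each member of this list is a contact structure with poles
on an ample line bundle.
\end{theorem}

For $\Delta=0$ these statements are the homogeneity theorem for
contact Fano manifolds, proved in \cite{OpenAI} and by Hu, Liu and Wan
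\cite[Theorem~1.1]{HLW}; see also \cite{Fu26}, and
\cite{Beauville,KPSW} for earlier work. We use that theorem and do not
reprove it. The contribution here is the case $\Delta\ne0$, which needs
a different method. Indeed, by \eqref{eq:canonical}, the balanced
curves of $L$-degree two used in \cite{HLW} have degree zero on
$\Delta$, so they do not exist when $\Delta$ is ample.

Two parts of our argument have classical sources. The idea of passing
to a projective bundle, and then using positivity of the tangent bundle
of the base, is that of the classification of contact manifolds with
$b_2\ge2$ in \cite{KPSW}. There the fibres are controlled by
nondegeneracy of the contact form. This says nothing about fibres
contained in $\Delta$, and we replace it by
Propositions~\ref{prop:uniform} and~\ref{prop:bundle}. In Picard number
one we use the modular vector field of a Poisson manifold
\cite{Weinstein}, together with Wahl's theorem \cite{Wahl}.

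The simplest poles are logarithmic. A \emph{logarithmic contact form}
on a simple normal crossing pair $(Y,\Delta)$ is a section $\theta$ of
$\Omega^1_Y(\log\Delta)\otimes L$ such that $\theta\wedge(d\theta)^n$
generates $K_Y(\Delta)\otimes L^{n+1}$. The next corollary is the
logarithmic version of the contact Fano classification.

\begin{corollary}\label{cor:log}
Let $(Y,\Delta)$ be a projective simple normal crossing pair of
dimension $2n+1$, with $\Delta\ne0$ and $-(K_Y+\Delta)$ ample. It
carries a logarithmic contact form if and only if it is one of the
following.
\begin{enumerate}
\item $Y=\PP^{2n+1}$, and $\Delta$ is a sum of $n+1$ linearly
independent hyperplanes.
\item $Y=\PP\bigl(\OO_{\PP^n}(-1)^{\oplus(n+1)}\oplus
\OO_{\PP^n}(-k)\bigr)$ with $n,k\ge1$, and
$\Delta\simeq\PP^n\times\PP^n$ is the projectivization of the first
summand.
\end{enumerate}
\end{corollary}

Coadjoint orbits give a second application. For simple groups it is
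known which projectivized nilpotent orbit closures have smooth
normalization \cite[Proposition~2.2]{Fu06}. We obtain the answer
without reductivity.

\begin{corollary}\label{cor:orbits}
Let $O$ be a nonzero coadjoint orbit of a connected linear algebraic
group, stable under dilations. If the normalization of
$\overline{\PP(O)}$ is smooth, then, with the pullback of $\OO(1)$ and
the induced bracket, it is in the list of Theorem~\ref{thm:list}.
\end{corollary}

The fields $v_s$ of an arbitrary Jacobi bracket span a singular
foliation, whose odd-dimensional leaves are contact manifolds
\cite{Kirillov}. In the primitive Picard case we need not assume that
these leaves are open.

\begin{corollary}\label{cor:leaves}
Let $Y$ be a projective manifold of any dimension, with
$\Pic(Y)=\ZZ[L]$ and $L$ ample. Suppose that $L$ has a Jacobi bracket
whose general leaf has odd dimension. Then $Y$ is an adjoint variety
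with its contact bracket, or $(Y,L)=(\PP(\fg^*),\OO(1))$ with the
Lie--Poisson bracket of a Lie algebra $\fg$.
\end{corollary}

\begin{remark}\label{rem:nef}
Theorem~\ref{thm:main} fails for nef and big $L$, even when $\Delta$
is smooth. Let $M$ have degree one on an elliptic curve $B$, and let
$A$ be the semidirect product of the Atiyah algebroid of $M$ with $M$.
Then $A$ is nef of degree one, so $L=\OO(1)$ is nef and big on the
threefold $Y=\PP(A^*)$. The isotropy algebras of $A$ are nonabelian of
dimension two. By Lemma~\ref{lem:pfaffian}, $Y$ has a contact structure
with a simple pole along a projective subbundle. The group
$\Aut(Y,L)^0$ acts on $B$ by translations preserving $\det A=M$, hence
trivially. So it has no open orbit.
\end{remark}

\begin{remark}\label{rem:open}
Three extensions are not settled here: singular $Y$, already for
$\Delta=0$ as in \cite{Smiech}; contact leaves of positive codimension
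outside the primitive Picard case; and Jacobi brackets with an open
leaf of even dimension. The last class contains further varieties,
such as the Grassmannians of planes in $\PP(\mathfrak{so}_r^*)$.
\end{remark}

\noindent\textbf{Proof strategy and organization.}
If $\Delta\ne0$, Lemma~\ref{lem:reduction} gives an elementary
contraction $\varphi:Y\to B$ of fibre type. Section~\ref{sec:curves}
studies this contraction. When $B$ is a point, the modular vector field
shows that $Y$ is a projective space
(Proposition~\ref{prop:primitive}). Otherwise, Hamiltonian fields of
functions on $B$ show that the general fibre is a projective space, and
$A=\varphi_*L$ is a Lie algebroid away from codimension two. Dividing
$A$ by the nilradicals of its isotropy algebras leaves a bundle which
is a sum of copies of $\OO(1)$ on minimal rational curves
(Proposition~\ref{prop:uniform}). This produces lines in $Y$ which are
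not contracted, and these bound the dimension of every fibre
(Proposition~\ref{prop:bundle}).

Section~\ref{sec:algebroids} describes the models and classifies the
resulting ample Lie algebroids on $B\simeq\PP^m$. The theorems and
corollaries are proved in Subsection~\ref{sec:proofs}.

\noindent\textbf{Conventions.}
We work over $\CC$. The space $\PP(E)$ parametrizes lines in the fibres
of $E$, so that $\OO(1)$ on $\PP(A^*)$ has direct image $A$. A
\emph{line} in $(Y,L)$ is a rational curve of $L$-degree one.

\subsection*{Classical reductions}

We quote four results. All line bundles and varieties in them are
arbitrary.

\begin{theorem}\label{thm:quoted}
Let $Z$ be a projective manifold of dimension $d\ge1$, and let $M$ be
an ample line bundle on $Z$.
\begin{enumerate}
\item\label{q:wahl}
If $H^0(Z,TZ\otimes M^{-1})\ne0$, then $(Z,M)$ is $(\PP^d,\OO(1))$ or
$(\PP^1,\OO(2))$ \cite{Wahl}.
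\item\label{q:no}
If $Z$ is covered by rational curves of $M$-degree one and
anticanonical degree at least $(d-1)/2$, then some covering family of
rational curves of $M$-degree one spans an extremal ray of
$\overline{NE}(Z)$ \cite{NO}.
\item\label{q:liu}
If $TZ$ contains an ample coherent subsheaf $\mathcal G$ of rank $r>0$,
then $Z\simeq\PP^d$, and $\mathcal G=TZ$ or
$\mathcal G\simeq\OO(1)^{\oplus r}$ \cite[Theorem~1.1]{Liu}.
\item\label{q:fujita}
Let $\psi:U\to S$ be a proper equidimensional morphism from an open
subset of $Z$ onto a normal variety. If the general polarized fibre is
$(\PP^f,\OO(1))$, then $S$ is smooth, $\psi_*M$ is locally free, and
$(U,M)\simeq(\PP((\psi_*M)^*),\OO(1))$ \cite[Lemma~2.12]{Fujita}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:reduction}
Under the hypotheses of Theorem~\ref{thm:main}, suppose that
$\Delta\ne0$. Then $Y$ has an elementary Mori contraction
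$\varphi:Y\to B$ which contracts a covering family of lines.
\end{lemma}

\begin{proof}
By \eqref{eq:canonical}, $-K_Y\cdot L^{2n}>0$, so $Y$ is uniruled
\cite{MM}. Take a covering family of rational curves $C$ of least
$L$-degree. Its members through a general point $y$ form a proper
family, and they sweep out a closed set of dimension at least
$-K_Y\cdot C-1$ \cite[IV.2.6]{Kollar}. Hence
\[
(n+1)L\cdot C+\Delta\cdot C=-K_Y\cdot C\le2n+2,
\qquad \Delta\cdot C\ge0 .
\]
Suppose that $L\cdot C\ge2$. Then $\Delta\cdot C=0$, and the members
through $y$ cover $Y$. Since $y\notin\Delta$, all of them are disjoint
from $\Delta$, which is absurd. Thus the curves $C$ are lines of
anticanonical degree at least $n+1$, and
Theorem~\ref{thm:quoted}(\ref{q:no}) applies. The resulting ray is
$K_Y$-negative, because covering rational curves are free.
\end{proof}

\section{Rational curves and Lie algebroids}\label{sec:curves}

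\subsection{Basic definitions and Poisson facts}\label{sec:basic}

Let $X=\operatorname{Spec}_Y\bigoplus_{a\in\ZZ}L^a$ be the punctured
cone over $(Y,L)$, with Euler vector field $\varepsilon$. Sections of
$L^a$ are the functions of weight $a$ on $X$. Jacobi brackets on $L$
correspond to Poisson brackets on $X$ such that
\[
\{L^a,L^b\}\subset L^{a+b-1},
\]
that is, to Poisson bivectors $\pi$ of weight $-1$ \cite{Marle}. We
write $H_g=\{g,\cdot\}$. For a section $s$ of $L$, the field $H_s$ has
weight zero and projects to $v_s$.

If $\dim Y=2n+1$, the Pfaffian of the bracket is $\pi^{n+1}$, viewed
as a section of $K_Y^{-1}\otimes L^{-n-1}$. Off its zero divisor,
$\omega=\pi^{-1}$ is a symplectic form of weight one, and
$\theta=\iota_\varepsilon\omega$ is the contact form.

\begin{lemma}\label{lem:weight}
Let $(Z,M)$ be a polarized manifold of dimension $d\ge1$. If its
punctured cone has a nonzero vector field of weight $-1$, then $(Z,M)$
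is $(\PP^d,\OO(1))$ or $(\PP^1,\OO(2))$.
\end{lemma}

\begin{proof}
The action of the field on $\OO_Z$ is a section of $TZ\otimes M^{-1}$.
If this section vanished, the field would be a multiple of
$\varepsilon$ with coefficient in $H^0(Z,M^{-1})=0$. So
Theorem~\ref{thm:quoted}(\ref{q:wahl}) applies.
\end{proof}

A \emph{Lie algebroid} on a manifold $B$ is a vector bundle $A$ with a
Lie bracket on its sheaf of sections and an $\OO_B$-linear
\emph{anchor} $\alpha:A\to TB$, such that
$[s,gt]=g[s,t]+\alpha(s)(g)t$. The anchor preserves brackets, and the
bracket on $\fk=\ker\alpha$ is $\OO_B$-bilinear. Where $\alpha$ is
surjective, the fibres $\fk_b$ are the \emph{isotropy algebras}. The
formulas
\begin{equation}\label{eq:linear}
\{s,t\}=[s,t],\qquad \{s,g\}=\alpha(s)(g),\qquad \{g,g'\}=0
\qquad(s,t\in A,\ g,g'\in\OO_B)
\end{equation}
define a Poisson structure of weight $-1$ on the total space of $A^*$,
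hence a Jacobi bracket on $(\PP(A^*),\OO(1))$.

\begin{lemma}\label{lem:pfaffian}
The structure \eqref{eq:linear} is degenerate over every point where
$\alpha$ is not surjective. Where $\alpha$ is surjective, its Pfaffian
at $\xi\in A_b^*$ equals, up to a local unit, the Pfaffian of the form
$\xi([\cdot,\cdot])$ on $\fk_b$.
\end{lemma}

\begin{proof}
A covector on $B$ which annihilates the image of $\alpha_b$ lies in the
kernel of $\pi$. If $\alpha_b$ is surjective, take as coordinates on
$A^*$ local coordinates $q_i$ on $B$, lifts of the fields
$\partial_{q_i}$ to $A$, and a frame of $\fk$. The matrix of $\pi$ is
then
\[
\begin{pmatrix}0&-I&0\\ I&*&*\\ 0&*&\xi([\cdot,\cdot])\end{pmatrix}.
\qedhere
\]
\end{proof}

\subsection{The primitive Picard case}

In this subsection $Y$ may have any dimension, and the bracket may have
any rank. The general leaf has odd dimension exactly when
$\varepsilon$ lies in the span of the Hamiltonian vectors at a general
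point of $X$. This holds in particular for a contact structure with
poles.

\begin{proposition}\label{prop:primitive}
Suppose that $\Pic(Y)=\ZZ[L]$ with $L$ ample, and that the general leaf
of a Jacobi bracket on $L$ has odd dimension. Then either $\pi$ is
nondegenerate everywhere, or $(Y,L)=(\PP(\fg^*),\OO(1))$ with the
Lie--Poisson bracket of $\fg=H^0(Y,L)$.
\end{proposition}

\begin{proof}
Write $K_Y=L^{-i}$. Then $X$ has a nowhere vanishing volume form
$\Omega$ of weight $i$. Define $\nu$ by
$\mathcal L_{H_g}\Omega=\nu(g)\Omega$. Since
$H_{gg'}=gH_{g'}+g'H_g$ and the bracket is skew, $\nu$ is a derivation.
It is the modular vector field, and it has weight $-1$.

If $\nu\ne0$, Lemma~\ref{lem:weight} shows that $Y$ is a projective
space with $L=\OO(1)$. The Poisson bracket is then determined by its
values on linear functions, and these values are linear. This is the
second alternative.

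Suppose that $\nu=0$. Let $2r>0$ be the generic rank of $\pi$, and put
$\eta=\iota_{\pi^r}\Omega$. This is a nonzero form of weight $i-r$.
Every Hamiltonian field preserves $\pi$ and $\Omega$, and satisfies
$H_g\wedge\pi^r=0$. Therefore
\[
\mathcal L_{H_g}\eta=0,\qquad \iota_{H_g}\eta=0 .
\]
By Cartan's formula, both equations hold for all $\OO_X$-linear
combinations of Hamiltonian fields, and so for $\varepsilon$. It
follows that $i=r>0$ and that $\eta$ descends to a regular form on $Y$.
Thus $Y$ is Fano, and it has no regular forms of positive degree. Hence
$\eta$ is a nonzero constant, which means that $2r=\dim X$ and that
$\pi^r$ vanishes nowhere.
\end{proof}

\subsection{The Lie algebroid of a contraction}\label{sec:contraction}

For the rest of this section, assume the hypotheses of
Theorem~\ref{thm:main}, with $\Delta\ne0$. Let $\varphi:Y\to B$ be any
elementary Mori contraction which contracts a covering family of lines.
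Suppose that $m=\dim B\ge1$, and put $f=2n+1-m\ge1$.

A divisor on $Y$ which does not dominate $B$ has degree zero on the
contracted ray. By the contraction theorem \cite[Theorem~3.7]{KM} and
the equality $\varphi_*\OO_Y=\OO_B$,
\begin{equation}\label{eq:vertical}
\text{every vertical effective divisor is the pullback of an effective
Cartier divisor on $B$.}
\end{equation}

\begin{lemma}\label{lem:scroll}
There is a smooth open subset $B^\circ\subset B$ with the following
properties, where $Y^\circ=\varphi^{-1}(B^\circ)$ and
$A=(\varphi_*L)|_{B^\circ}$.
\begin{enumerate}
\item The complements of $B^\circ$ and $Y^\circ$ have codimension at
least two, $A$ is locally free, and $(Y^\circ,L)=(\PP(A^*),\OO(1))$.
\item The Jacobi bracket on $Y^\circ$ comes from a Lie algebroid
structure on $A$. At a general point its anchor is surjective and its
isotropy algebra is Frobenius, possibly zero.
\end{enumerate}
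\end{lemma}

\begin{proof}
Let $g,g'$ be regular functions on an open set $U\subset B$. Then
$\{g,g'\}$ is a section of $L^{-1}$ on $\varphi^{-1}(U)$. It vanishes,
because $L$ is ample on the positive-dimensional fibres. Hence $H_g$ is
tangent to the punctured cone over a general fibre $F$. This field has
weight $-1$. If $dg\ne0$ at $\varphi(F)$, it is nonzero over
$F\setminus\Delta$. Since $F$ contains a line,
Lemma~\ref{lem:weight} gives $(F,L)\simeq(\PP^f,\OO(1))$.

Let $B^\circ$ be the open set over which the fibres have dimension $f$.
Its complement has codimension at least two, as $Y$ is irreducible. By
\eqref{eq:vertical}, no divisor of $Y$ lies over this complement. Now
Theorem~\ref{thm:quoted}(\ref{q:fujita}) proves (1).

The bracket of two sections of $L$ over $\varphi^{-1}(U)$ is again such
a section, and $\{s,g\}$ is a regular function on $\varphi^{-1}(U)$,
hence on $U$. This defines a Lie algebroid for which
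\eqref{eq:linear} holds. The last assertion follows from
Lemma~\ref{lem:pfaffian}.
\end{proof}

Since $L$ is ample, $A$ is ample on every complete curve in $B^\circ$.
At this stage $B$ may be singular. We use the smoothness of $Y$ to move
minimal rational curves of $B$ into $B^\circ$.

\subsection{Minimal rational curves on the base}

Fix an ample line bundle $H$ on $B$.

\begin{lemma}\label{lem:curves}
The variety $B$ is uniruled. Let $d$ be the least $H$-degree of a
covering family of rational curves on $B$. There is a morphism
$c:\PP^1\to B^\circ$ of $H$-degree $d$ such that $c^*TB$ is ample and
$\deg c^*TB=m+1$.
\end{lemma}

\begin{proof}
A general complete intersection curve in $B$ lies in $B^\circ$. On it,
the ample bundle $A$ maps generically onto $TB$, so $-K_B$ has positive
degree. Hence $B$ is uniruled \cite[Theorem~5]{MM}.

Take a very general point $y\in Y$, and put $b=\varphi(y)$. Every
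rational curve through $b$ has degree at least $d$, and there is one of
degree $d$. Over a neighbourhood of a point above $b$ in its
normalization, $\varphi$ pulls back to a trivial $\PP^f$-bundle. The
normalization therefore lifts to a morphism $\PP^1\to Y$ through $y$.
This lift is free, so a general deformation of it lies in $Y^\circ$
\cite[II.3.11 and II.3.7]{Kollar}. Let $c$ be the composite of this
deformation with $\varphi$. It has degree $d$ and passes through a very
general point of $B$, which we take to be $c(0)$. By minimality, it is
birational onto its image.

The ample bundle $c^*A$ maps generically onto $c^*TB$, so $c^*TB$ is
ample. It contains $T\PP^1$, and hence has degree at least $m+1$.
Choose the coordinate so that $c(\infty)\ne c(0)$. The deformations of
$c$ which fix both values form a space of dimension $\deg c^*TB-m$. If
this number were at least two, the image curve would move through two
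fixed points. Bend and break in the projective variety $B$
\cite[II.5.5]{Kollar} would then give a rational curve of smaller
degree through $c(0)$.
\end{proof}

From now on, $c$ denotes a general deformation of this map in
$B^\circ$. As it is very free, it avoids any given subset of
codimension two, and its deformations through a general point sweep out
a dense subset of $B$.

The next lemma does not involve a contact structure.

\begin{lemma}\label{lem:degree}
Let $\fk$ be a vector bundle on a smooth projective curve, with an
$\OO$-bilinear Lie bracket. Let $\fn\subset\fk$ be the subbundle whose
general fibre is the nilradical of the fibre of $\fk$. Then
$\deg(\fk/\fn)\le0$.
\end{lemma}

\begin{proof}
Let $\fr$ be the subbundle whose general fibre is the radical. It is an
ideal. The Killing form of $\fk/\fr$ has values in $\OO$ and is
generically nondegenerate, so $\deg(\fk/\fr)\le0$.

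After passing to a finite cover of the curve, Lie's theorem makes the
adjoint representation of the generic fibre of $\fr$ triangular. Its
diagonal entries are rational linear forms on $\fr$. Their values on a
regular local section are eigenvalues of a regular endomorphism. These
values are integral over $\OO$, and hence regular. The common kernel of
the forms is the nilradical of $\fr$, which is $\fn$. Thus $\fr/\fn$ is
a subsheaf of a trivial bundle, and $\deg(\fr/\fn)\le0$.
\end{proof}

Return to the algebroid $A$ on $B^\circ$. Let $\fk=\ker\alpha$, and let
$\mathcal N\subset\fk$ be the saturated subsheaf whose general fibre is
the nilradical of $\fk_b$. The sheaves $A/\fk$ and
\[
A_1=A/\mathcal N
\]
are torsion free, so they are locally free along $c$.

\begin{proposition}\label{prop:uniform}
The bundle $c^*A_1$ is a direct sum of copies of $\OO(1)$. If
$\fk\ne0$, then $\fk/\mathcal N$ has rank one and
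$\deg c^*(A/\fk)=m+1$.
\end{proposition}

\begin{proof}
Put $s=\rk(\fk/\mathcal N)$. The bundle $c^*A_1$ is ample of rank
$m+s$, and $c^*(A/\fk)$ is a subsheaf of full rank in $c^*TB$.
Lemmas~\ref{lem:curves} and~\ref{lem:degree} give
\begin{equation}\label{eq:degrees}
m+s\le\deg c^*A_1\le\deg c^*(A/\fk)\le m+1 .
\end{equation}
A Frobenius Lie algebra has trivial centre, so it is not nilpotent
unless it is zero. Thus $\fk\ne0$ implies $s\ge1$. In that case all the
inequalities in \eqref{eq:degrees} are equalities, and the assertions
follow.

Suppose that $\fk=0$, so that $A_1=A$ has rank $m$. We must exclude
$\deg c^*A=m+1$. In that case the anchor is an isomorphism along $c$.
By Lemma~\ref{lem:pfaffian}, $\Delta$ misses the fibres over $c$. By
\eqref{eq:vertical}, $\Delta=\varphi^*\Delta_B$ for an effective
Cartier divisor with $\Delta_B\cdot c=0$. Consider the deformations of
$c$ through a very general point $b$, together with their limits as
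cycles. They cover $B$, and they are irreducible by the minimality of
$d$. Since they contain $b\notin\Delta_B$, they all miss $\Delta_B$.
This contradicts $\Delta\ne0$.
\end{proof}

\subsection{Horizontal lines and equidimensionality}

\begin{proposition}\label{prop:bundle}
Every fibre of $\varphi$ has dimension $f$. Consequently $B$ is smooth,
and $Y=\PP(A^*)$ for an ample Lie algebroid $A$ on $B$.
\end{proposition}

\begin{proof}
\emph{A proper family of horizontal lines.}
By Proposition~\ref{prop:uniform}, $\PP(c^*A_1^*)$ is the product of
$\PP^1$ with a projective space. Its constant sections map to lines in
$Y$. As $c$ and the section vary, these lines form an irreducible
family. Let $V$ be its closure in the Chow variety of $Y$. Since $L$ is
ample, every member of $V$ is still a line. All members have the same
numerical class $\gamma$, and $\varphi^*H\cdot\gamma=d>0$. Their union
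$Y_1$ is the closure of $\PP(A_1^*)$, taken over the open set where
$A_1$ is locally free. In particular, $Y_1$ meets every fibre of
$\varphi$.

For $y\in Y_1$, let $\Lambda_y$ be the union of the members of $V$
through $y$. If $y$ is general in $Y_1$, then each general $c$ through
$\varphi(y)$ lifts to a member through $y$. Hence $\Lambda_y$ dominates
$B$. The set of pairs $(y,y')$ with $y'\in\Lambda_y$ is closed and
irreducible. Semicontinuity of fibre dimension therefore gives
\begin{equation}\label{eq:locus}
\dim\Lambda_y\ge m\qquad\text{for every }y\in Y_1 .
\end{equation}

\smallskip
\noindent\emph{Every component of a fibre meets $Y_1$.}
Let $F'$ be an irreducible component of a fibre, and choose $y'\in F'$
on no other component. Take a curve germ through $y'$ whose general
point lies in $Y^\circ$. The fibres of $\varphi$ along this germ have a
limit cycle $F_0$, which contains $y'$ and lies in the fibre through
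$y'$. Since $L^f\cdot F_0=1$, this cycle is irreducible, and so
$F_0\subset F'$. Each nearby fibre meets the closed set $Y_1$. By
properness, so does $F_0$.

\smallskip
\noindent\emph{The dimension bound.}
Choose $y\in F'\cap Y_1$. By \eqref{eq:locus}, some irreducible
component $\Lambda$ of $\Lambda_y$ has dimension at least $m$. It is
swept out by a proper irreducible family of lines through $y$. Thus it
contains $y$, and every curve on it is numerically proportional to
$\gamma$ \cite[II.4.21]{Kollar}. No such curve is contracted by
$\varphi$, so $F'\cap\Lambda$ is finite and nonempty. As $Y$ is smooth,
\[
\dim F'\le\dim Y-\dim\Lambda\le f .
\]
Hence $B^\circ=B$ in the proof of Lemma~\ref{lem:scroll}. The bundle
$A$ is ample because $L$ is.
\end{proof}

\section{Ample Lie algebroids and homogeneity}\label{sec:algebroids}

\subsection{The models}\label{sec:models}

Let $m\ge1$ and $S=\CC^{m+1}\setminus\{0\}$. Let $\DD$ be the Atiyah
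algebroid of $\OO_{\PP^m}(1)$. Its sections are the $\CC^*$-invariant
vector fields on $S$, so $\DD\simeq\OO(1)^{\oplus(m+1)}$. The Euler
field $e$ of $S$ is central in $\DD$ and generates the kernel of the
anchor. A \emph{$\DD$-module} is a vector bundle with a flat
$\DD$-connection. For example, $\DD$ acts on $\OO(j)$, viewed as the
sheaf of functions of degree $j$ on $S$, and $e$ acts there as the
scalar $j$.

\begin{lemma}\label{lem:modules}
The functor $\bigoplus V_j\mapsto\bigoplus V_j\otimes\OO(j)$ is an
equivalence, compatible with tensor products, from finite-dimensional
graded vector spaces to $\DD$-modules.
\end{lemma}

\begin{proof}
A $\DD$-module pulls back to a bundle on $S$ with a $\CC^*$-invariant
flat connection. Since $S$ is simply connected, the horizontal
holomorphic sections trivialize this bundle. They form a
representation of $\CC^*$, that is, a graded vector space. Together
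with GAGA, this gives an inverse functor.
\end{proof}

If $\fn=\bigoplus_{j\ge1}\fn_j$ is a graded Lie algebra, then
$\bigoplus\fn_j\otimes\OO(j)$ is a bundle of Lie algebras on which
$\DD$ acts by derivations. The semidirect product is a Lie algebroid
with underlying bundle $A(m,\fn)$. By \eqref{eq:linear}, it defines the
Jacobi bracket on $Y(m,\fn)$. Its anchor is surjective, and its
isotropy algebras are isomorphic to $\CC e\ltimes\fn$, where $\ad e$
acts on $\fn_j$ as the scalar $j$.

\begin{lemma}\label{lem:models}
The line bundle $\OO(1)$ on $Y(m,\fn)$ is very ample. Its bracket is a
contact structure with poles if and only if $\fn$ has index one. In
that case the centre of $\fn$ is spanned by a homogeneous element $z$,
and
\[
\Delta=\tfrac12(\dim\fn+1)\,\{z=0\}.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $A(m,\fn)$ is a sum of very ample
line bundles. For the others, Lemma~\ref{lem:pfaffian} reduces us to
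the Pfaffian of $\CC e\ltimes\fn$. If it is nonzero, then $\fn$ has
index one, since a hyperplane in a symplectic vector space has a
one-dimensional kernel.

Conversely, let $\fn$ have index one and dimension $2l+1$. Its centre
is graded, is nonzero by nilpotency, and lies in the kernel of every
form $\xi([\cdot,\cdot])$. So it is spanned by one element
$z\in\fn_k$. Expanding along the row of $z$ shows that the Pfaffian of
$\CC e\ltimes\fn$ is $\pm kzP$, where $P(\xi)$ is the Pfaffian of
$\xi([\cdot,\cdot])$ on $\fn/\CC z$. The polynomial $P$ is nonzero,
homogeneous of degree $l$, and invariant under the unipotent group
$\exp\fn$. A general coadjoint orbit of this group has dimension $2l$,
so it is dense in a level set of $z$. Hence $P$ is a constant multiple
of $z^l$; compare \cite{MooreWolf}.
\end{proof}

\subsection{Splitting the algebroid}

\begin{proposition}\label{prop:split}
Let $A$ be an ample Lie algebroid on $\PP^m$ with surjective anchor.
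Suppose that the nilradical of a general isotropy algebra has
codimension one. Then $A\simeq A(m,\fn)$ as Lie algebroids, for a
graded Lie algebra $\fn=\bigoplus_{j\ge1}\fn_j$.
\end{proposition}

\begin{proof}
Local sections of $A$ act on $\fk$ by derivations, and their local
flows are transitive on the base. Thus $\fk$ is analytically a locally
trivial bundle of Lie algebras. Its nilradical $\mathcal N$, and the
terms $\mathcal N=\mathcal N^1\supset\mathcal N^2\supset\cdots$ of the
lower central series of $\mathcal N$, are subbundles and ideals of $A$.

\smallskip
\noindent\emph{The quotient by the nilradical.}
The action of $A$ on the line bundle $\fk/\mathcal N$ factors through
$T\PP^m$. This line bundle is therefore flat, and it has a horizontal
generator. So $A/\mathcal N$ is a Picard algebroid, that is, an
extension of $T\PP^m$ by $\OO$ in which the section $1$ is central.
Such extensions are classified by
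\[
H^2(\PP^m,\Omega^{\ge1})=\CC\,c_1(\OO(1))
\]
\cite[\S2.1]{BB}. Our class is nonzero, since the ample bundle
$A/\mathcal N$ has no trivial quotient. After rescaling the generator,
we obtain $A/\mathcal N\simeq\DD$.

\smallskip
\noindent\emph{Positivity of the weights.}
Each $\mathcal N^i/\mathcal N^{i+1}$ is a $\DD$-module, and hence a sum
of modules $\OO(j)$ by Lemma~\ref{lem:modules}. If $\OO(j)$ is a
summand of $\mathcal N^1/\mathcal N^2$, then $A$ has a quotient bundle
which is an extension of $\DD$ by $\OO(j)$. On a line, this quotient is
ample of rank $m+2$ and degree $m+1+j$. Hence $j\ge1$. The module
$\mathcal N^i/\mathcal N^{i+1}$ is a quotient of
$(\mathcal N^1/\mathcal N^2)^{\otimes i}$, so all its summands have
$j\ge1$ as well. In particular, $H^1(\PP^m,\mathcal N)=0$.

\smallskip
\noindent\emph{The splitting.}
We can therefore lift $e$ to a section $h\in H^0(\PP^m,\fk)$. As
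$\alpha(h)=0$, the derivation $\ad h$ of $A$ is $\OO$-linear. It maps
$A$ into $\mathcal N$, because $e$ is central in $\DD$. On $\mathcal N$
its eigenvalues are the positive integers $j$ found above, so it is
invertible there. Consequently
\[
A=\ker(\ad h)\oplus\mathcal N,
\]
and $\ker(\ad h)$ is a Lie subalgebroid which maps isomorphically onto
$\DD$. It makes $\mathcal N$ a $\DD$-module, and the bracket of
$\mathcal N$ is a morphism of $\DD$-modules. By
Lemma~\ref{lem:modules}, $\mathcal N=\bigoplus_{j\ge1}\fn_j\otimes\OO(j)$
for a graded Lie algebra $\fn$.
\end{proof}

\subsection{Classification and homogeneity}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
If $\Delta=0$, then $Y$ is a contact Fano manifold. By
\cite[Theorem~1.1]{HLW} and the classification of homogeneous contact
manifolds, it is an adjoint variety with its canonical contact
structure, and $L$ is very ample.

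Assume that $\Delta\ne0$, and take $\varphi:Y\to B$ as in
Lemma~\ref{lem:reduction}. If $B$ is a point, then $Y$ is Fano with
$\Pic(Y)\simeq\ZZ$, and $L$ is a generator because $Y$ contains a line.
Proposition~\ref{prop:primitive} gives $Y=\PP(\ff^*)$ with the
Lie--Poisson bracket. Generic nondegeneracy means that $\ff$ is
Frobenius. This is case (2).

Let $m=\dim B\ge1$. By Proposition~\ref{prop:bundle}, $Y=\PP(A^*)$ for
an ample Lie algebroid on the projective manifold $B$. The image
$A/\fk$ of the anchor is an ample subsheaf of $TB$ of rank $m$. By
Theorem~\ref{thm:quoted}(\ref{q:liu}), $B\simeq\PP^m$, and this image
is $T\PP^m$ or $\OO(1)^{\oplus m}$. The curves $c$ of
Lemma~\ref{lem:curves} are now the lines of $\PP^m$.

Suppose that $\fk=0$. Proposition~\ref{prop:uniform} then gives
$A\simeq\OO(1)^{\oplus m}$. Thus $m=n+1\ge2$ and
$(Y,L)\simeq(\PP^{n+1}\times\PP^n,\OO(1,1))$. In this case we replace
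$\varphi$ by the projection onto $\PP^n$, which also satisfies the
assumptions of Subsection~\ref{sec:contraction}. The new algebroid has
rank $n+2$, so its anchor has a nonzero kernel.

We may therefore assume that $\fk\ne0$. By
Proposition~\ref{prop:uniform}, the image of the anchor has degree
$m+1$, so the anchor is surjective. Moreover, $\fk/\mathcal N$ has rank
one. Proposition~\ref{prop:split} gives $A\simeq A(m,\fn)$, and
Lemma~\ref{lem:models} shows that $\fn$ has index one and computes
$\Delta$. Since $2n+1=2m+\dim\fn$, this is case (3).

The three classes are distinguished by $\Delta$ and the Picard number.
The converse is immediate in cases (1) and (2), and it is
Lemma~\ref{lem:models} in case (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each case of Theorem~\ref{thm:list}, $L$ is very ample. Thus $X$ is
a closed Poisson submanifold of $\fg^*\setminus\{0\}$. For $s\in\fg$,
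the field $H_s$ is the restriction of a linear coadjoint vector field.
Its flow preserves $X$ and $\pi$, and commutes with dilations. So this
flow lies in $\Aut(Y,L,\{\,,\})^0$.

The differentials $ds$ span every cotangent space of $X$. Over
$Y\setminus\Delta$ the bivector $\pi$ is nondegenerate, so the vectors
$H_s$ span every tangent space there. The cone over $Y\setminus\Delta$
is connected and invariant, and every coadjoint orbit in it is open.
It is therefore a single orbit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
Let $\theta$ be a logarithmic contact form. Then $L$ is ample, since
$(n+1)L=-(K_Y+\Delta)$. On $X$, the form $d\theta$ is closed, has
weight one, and is nondegenerate as a logarithmic form. Its inverse is
a regular Poisson bivector whose Pfaffian has divisor $\Delta$. So we
are in case (2) or (3) of Theorem~\ref{thm:list}.

In case (3), $\Delta$ is reduced exactly when $m=n$. Then $\fn$ is
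one-dimensional, of some degree $k\ge1$, and we get the second family.
Conversely, for this $\fn$ the symplectic form is locally
$\sum dp_i\wedge dq_i+dh\wedge d\log z$, with $h$ a suitable multiple
of $e$. So the contact form is logarithmic.

In case (2), write the Pfaffian on $\ff^*$ as a product of distinct
irreducible polynomials $P_i$. Hamiltonian fields preserve each
component of $\Delta$. Comparing degrees gives
\[
\{s,P_i\}=\chi_i(s)P_i\qquad(s\in\ff)
\]
for characters $\chi_i$ of $\ff$. Up to sign, the Hamiltonian field of
$\log P_i$ is thus the constant field $\chi_i$ on $\ff^*$. It is
nonzero, and it preserves both $\pi$ and the constant volume form. So
the Pfaffian, and with it each of its factors, is invariant under
translation by $\chi_i$. Hence the hypersurface $\{P_i=0\}$ is a cone
with vertex $[\chi_i]$. Being smooth, it is a hyperplane. There are
$n+1$ such hyperplanes, and they are independent because they cross
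normally. Conversely, on $\PP^{2n+1}$ with $L=\OO(1)$, the form
\[
\theta=\sum_{i=0}^n\Bigl(x_i\frac{dy_i}{y_i}-dx_i\Bigr)
\]
is a logarithmic contact form along $\{y_0\cdots y_n=0\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orbits}]
The closure $\overline O$ has a Poisson structure of weight $-1$, which
is symplectic on $O$. It extends to the normalization \cite{Kaledin}.
The pullback of $\OO(1)$ to the normalization of $\overline{\PP(O)}$ is
ample, and it therefore carries a contact structure with poles. Apply
Theorem~\ref{thm:list}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leaves}]
Apply Proposition~\ref{prop:primitive}. If $\pi$ is nondegenerate
everywhere, then $Y$ is a contact Fano manifold, and so it is an
adjoint variety by \cite[Theorem~1.1]{HLW}.
\end{proof}

\end{document}
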